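\documentclass[10pt,fleqn]{scrartcl}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Open}{Open Question}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\CMSO}{\mathrm{CMSO}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\dn}{{\downarrow}}

\begin{document}
\title{Automata for Countable Graphs of Bounded Clique-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a class of countable graphs of bounded clique-width is definable in counting monadic second-order logic if, and only if, the infinite terms denoting its members are recognised by parity tree automata. The proof has two main parts. We construct a tree-like decomposition of such a graph in a bounded number of definable steps, and we use automata for enriched trees to eliminate set quantifiers ranging over the nodes of this decomposition.
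\end{abstract}

\section{Introduction}

By the Theorem of Rabin~\cite{Rabin69}, automata and monadic second-order logic ($\MSO$) have the same expressive power on infinite binary trees. One half of this equivalence extends to all graphs that can be interpreted in labelled binary trees, that is, to the countable graphs of finite clique-width. Such a graph is the value of an infinite term, and every formula about the graph translates into an automaton reading the term. This also works for $\CMSO$, the extension of $\MSO$ by modulo counting. The other half is much harder, since the automaton sees a term while the formula only sees the graph. If the answer of the automaton depends on the graph alone, is there a formula giving the same answer?

For finite graphs this question goes back to Courcelle~\cite{Courcelle90}. It was settled for bounded tree-width by Boja\'nczyk and Pilipczuk~\cite{BP16}, for bounded linear clique-width by Boja\'nczyk, Grohe, and Pilipczuk~\cite{BGP21}, and for rank-width two by Kalampakas~\cite{Kalampakas26}. The case of bounded clique-width follows from a recent theorem of Siebertz~\cite{Siebertz26}. For infinite structures, Carton, Colcombet, and Puppis~\cite{CCP18} solved the case of countable linear orders. Blumensath~\cite{Blumensath25}, extending work of Walukiewicz~\cite{Walukiewicz02}, characterises $\CMSO$ and many other logics by automata on \emph{enriched trees,} where the tree is part of the given structure.

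In this article we answer the question for all countable graphs of bounded clique-width: recognisability by tree automata coincides with definability in $\CMSO$.

The usual strategy for finite graphs is to define a decomposition inside the graph, representing each node by a vertex. This is not possible for infinite graphs. Think of the leaves of the homogeneous dense binary tree. Every finite colouring of them is homogeneous on some subtree, and there no node is determined by a single leaf. We therefore add the nodes to the graph as new elements. Our first main step (Theorem~\ref{elim}) shows that this does not increase the expressive power of $\CMSO$. Like the Theorem of Muchnik, it states that a certain operation on structures is compatible with the logic. The second main step (Theorem~\ref{decomp}) shows that boundedly many such extensions produce a decomposition. Here we uncross cuts modulo finite sets until only finite parts remain. For these parts we use the theorem of Siebertz, which is currently a preprint.

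The article is organised as follows. Section~\ref{S:terms} states the main theorem and the results we quote. Section~\ref{S:hier} introduces hierarchies, the trees we will add to a graph. Sections \ref{S:coding}~and~\ref{S:aut} prepare the elimination theorem, which is proved in Section~\ref{S:elim}. The decomposition is constructed in Section~\ref{S:decomp}, and Section~\ref{S:rec} concludes the proof.

\section{Graphs and Terms}\label{S:terms}

All structures are countable and have finitely many relations, each unary or binary. Graphs are simple and undirected. We set $[d] := \{1,\dots,d\}$. The logic $\CMSO$ extends $\MSO$ by the predicates `$X$ is finite and $|X| \equiv a \pmod m$'. A sequence of priorities satisfies the \emph{parity condition} if the largest one occurring infinitely often is even. We freely use interpretations and transductions (interpretations in boundedly many copies of a structure, with set parameters), see~\cite{BCL08}.

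Definability is always meant uniformly. The defining formula, and every quantity called \emph{bounded,} depends only on the signature and on the numbers and formulae in the hypothesis. The values of set parameters may depend on the structure.

\begin{Def}
(a) For a subset $X$ of a structure and $x,y \in X$, we write $x \approx_X y$ if $x$~and~$y$ have the same relations to and from every element outside~$X$. We refer to the $\approx_X$-classes as the \emph{classes} of~$X$. Their number is the \emph{diversity} of~$X$. If it is $n<\omega$, a \emph{naming} of~$X$ is a bijection from the classes to~$[n]$.

(b) In a graph $G = \tup{V,E}$, the \emph{rank} $\rho(X)$ of $X \subseteq V$ is the rank over~$\mathbb F_2$ of the adjacency matrix between $X$ and $V \setminus X$.

(c) A set is a \emph{limit} of a family~$\cF$ if, on every finite set, it agrees with some member of~$\cF$.
\end{Def}

The diversity of $X$ lies between $\rho(X)$ and $2^{\rho(X)}$. Upper bounds on either quantity pass to limits. We have $\rho(X) = \rho(V \setminus X)$ and
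\begin{align*}
  \rho(X \cap Y) + \rho(X \cup Y) &\leq \rho(X) + \rho(Y)\,, \\
  \rho(X \setminus Y) + \rho(Y \setminus X) &\leq \rho(X) + \rho(Y)\,.
\end{align*}
For finite graphs these inequalities can be found in~\cite{OS06}, and the general case follows by taking suprema. We call them \emph{submodularity.}

If $X$ has diversity at most~$d$, the structure is obtained by a quantifier-free interpretation from the disjoint union of $X$ and its complement, both expanded by boundedly many unary predicates. The composition theorem for disjoint unions therefore gives the following fact.

\begin{Lem}\label{comp}
For a $\CMSO$-formula $\varphi(x,y)$ and a set $X$ of diversity at most~$d$, the number of sets $\{\, x \in X \mid \varphi(x,y) \,\}$ with $y \notin X$ is bounded.
\end{Lem}

\begin{Def}
(a) A \emph{$k$-term} is a finite or infinite term over the constants $\emptyset$ and $i \in [k]$, and the binary symbols $\tup{R,f,g}$ with $R \subseteq [k]^2$ and $f,g : [k] \to [k]$.

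Its \emph{value} is the graph whose vertices are the leaves with a constant from~$[k]$. Such a leaf has a \emph{label} at each of its ancestors: we start with the constant and, on entering a symbol $\tup{R,f,g}$, we apply $f$ when coming from the left and $g$ when coming from the right. Two vertices whose paths meet at a symbol $\tup{R,f,g}$ are adjacent if their labels at its left and right successor form a pair in~$R$. A graph has \emph{width} at most~$k$ if it is the value of a $k$-term.

(b) An isomorphism-closed class~$K$ of countable graphs is \emph{recognisable} if, for every~$k$, the $k$-terms with value in~$K$ form a regular tree language.
\end{Def}

Width and clique-width agree up to a constant factor. By~\cite{Courcelle04}, a class of countable graphs has bounded width if, and only if, its finite induced subgraphs have bounded clique-width. Our main result reads as follows.

\begin{Thm}\label{main}
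A class of countable graphs of bounded clique-width is recognisable if, and only if, it is the class of countable models of a $\CMSO$-sentence.
\end{Thm}

We start with two observations about terms.

\begin{Lem}\label{interp}
Let $K$ be recognisable and $I$ an $\MSO$-interpretation of graphs in labelled binary trees. Then $\{\, t \mid I(t) \in K \,\}$ is regular.
\end{Lem}
\begin{proof}
Inserting new positions, we may assume that all vertices of $I(t)$ are leaves and that every inner position has two successors. Fix a sufficiently large quantifier rank. As the label of a vertex~$x$ at a position~$u$ we take the theory of the subtree at~$u$ with $x$ marked. By composition, the change of labels at~$u$ and the edges between vertices meeting at~$u$ are determined by the theories of the two subtrees and of the part of~$t$ above them. Hence an $\MSO$-definable relabelling turns~$t$ into a $k$-term with value $I(t)$, for some fixed~$k$. The claim follows by the Theorem of Rabin.
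\end{proof}

\begin{Lem}\label{branch}
Let $X_0 \supseteq X_1 \supseteq \cdots$ be the sets of vertices below the positions of an infinite branch of a $k$-term. If $U$ has finite rank, then $\rho(U \cap X_n) \leq k$ for all large~$n$.
\end{Lem}
\begin{proof}
We have $\rho(X_n) \leq k$ and $\bigcap_n X_n = \emptyset$. For large~$n$, each of the finitely many classes of $V \setminus U$ has an element outside~$X_n$. Then every column of the matrix for $U \cap X_n$ equals a column indexed by $V \setminus X_n$.
\end{proof}

Let us state the four theorems we rely on. An \emph{enriched tree} is a labelled tree of height at most~$\omega$ in which each successor set carries a structure. A \emph{non-deterministic $\CMSO$-automaton} assigns a state to each vertex. It checks the parity condition on every branch and, at every vertex, a $\CMSO$-sentence (depending on state and label) about the successor structure labelled by states.

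\begin{Thm}[{\cite{Walukiewicz02,BK05}, \cite[Sections 6 and 7]{Blumensath25}}]\label{enriched}
A class of enriched trees is $\CMSO$-definable if, and only if, it is recognised by a non-deterministic $\CMSO$-automaton.
\end{Thm}

\begin{Thm}[Carton, Colcombet, Puppis~\cite{CCP18}]\label{ccp}
Let $L$ be a class of countable labelled linear orders. If the binary trees whose sequence of leaves belongs to~$L$ form a regular language, then $L$ is $\MSO$-definable.
\end{Thm}

\begin{Thm}[Colcombet~\cite{Colcombet10}]\label{split}
Let $\sigma$ map the pairs $x<y$ of a linear order to a finite semigroup such that $\sigma(x,y)\sigma(y,z) = \sigma(x,z)$. One can assign boundedly many \emph{levels} to the elements such that $\sigma$ is constant and idempotent on every set of elements of the same level with no element of higher level between them.
\end{Thm}

Siebertz~\cite[Theorem~1.1]{Siebertz26} gives an $\MSO$-transduction mapping each finite graph of clique-width at most~$k$ to a clique expression of bounded width. Its join operations have arbitrarily many unordered arguments, and each leaf is a copy of the vertex it creates. Passing to the vertex sets of the subexpressions, we obtain the form we need.

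\begin{Thm}[Siebertz~\cite{Siebertz26}]\label{finite}
In every finite graph of clique-width at most~$k$, one can define in $\MSO$ with parameters a laminar family containing the vertex set and all singletons such that every union of siblings in its inclusion tree has bounded rank.
\end{Thm}

\section{Hierarchies}\label{S:hier}

Two sets \emph{overlap} if they intersect and neither contains the other. A family is \emph{laminar} if no two members overlap. An infinite laminar family may contain dense chains, so we need some care in turning it into a tree.

\begin{Def}
Let $\cF$ be a laminar family on a countable set~$V$.

(a) For $x \neq y$, let $[x,y]$ be the intersection of all members of $\cF \cup \{V\}$ containing $x$~and~$y$. These sets are the \emph{nodes.} On a node~$N$, the relation `$x=y$ or $[x,y] \neq N$' is an equivalence. Its classes are the \emph{children} of~$N$, and $N$ is their \emph{parent.}

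(b) The \emph{hierarchy} $H$ generated by~$\cF$ consists of~$V$, the singletons, the nodes, and their children. Its members are called \emph{cones.}

(c) For cones $Z \subsetneq X$, the \emph{sides} of $\tup{X,Z}$ are the maximal cones contained in $X \setminus Z$.

(d) If $V$ is the universe of a structure~$\fA$, we write $\fA[H]$ for the structure with universe~$H$ that has the inclusion relation and, on the singletons, the relations of~$\fA$.
\end{Def}

A hierarchy is countable and laminar. Every cone other than $V$ and the singletons is a limit of~$\cF$. The set $[x,y]$ is the least cone containing $x$~and~$y$, and the parent of a child is the least cone properly containing it. The sides of $\tup{X,Z}$ partition $X \setminus Z$: the side containing~$y$ is a child of $[y,z]$, for $z \in Z$.

Fix an enumeration of~$V$. The cones with the same least element form a chain, which we call a \emph{line.} Every line has a greatest member, its \emph{head.} Indeed, for $x \neq \min V$, take the least of the nodes $[x,y]$ with $y$ preceding~$x$, and then its child containing~$x$. Thus the heads are $V$ and those children that omit the least element of their parent. Each element lies in only finitely many heads. If we colour every cone by the parity of the number of heads containing it, two comparable cones are on the same line precisely if the colour is constant between them. So lines are definable in $\tup{H,\subseteq}$ with one parameter.

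\begin{Lem}\label{naming}
Let $H$ be a hierarchy on~$\fA$ whose cones have diversity at most~$d$, and fix a naming of each cone. The relations `$x$ belongs to class number~$i$ of~$X$' are $\MSO$-definable in $\tup{H,\subseteq}$ with parameters.
\end{Lem}
\begin{proof}
For $X \subseteq Y$, every class of~$X$ lies in a class of~$Y$. This gives a partial function $\sigma(X,Y)$ on~$[d]$, and these functions compose. We apply Theorem~\ref{split} to every line.

For a cone~$X$ and a level~$l$, consider the cones $Z \supseteq X$ of level~$l$ on its line such that no level in the interval from $X$ to~$Z$ exceeds~$l$. On these cones $\sigma(X,Z)$ is constant, except possibly at the least one. We store these two values at~$X$, for every~$l$, and likewise in the opposite direction. For $X \subseteq Y$ on one line, we recover $\sigma(X,Y) = \sigma(X,Z)\sigma(Z,Y)$ by choosing $Z$ of maximal level in the interval.

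Finally, we store at each head the function leading to its parent. The cones between $\{x\}$ and~$X$ lie on finitely many lines, so a formula can compose the corresponding functions.
\end{proof}

\section{Coding}\label{S:coding}

We write $\tup{\fA,H}$ for the structure~$\fA$ where formulae may use the additional atom `$X \in H$'. Such a formula can quantify over single cones, but not over sets of cones. In this section we show that it can simulate quantifiers over certain small sets of cones.

\begin{Def}
A set of cones is \emph{shallow} if it contains no infinite chain.
\end{Def}

For finite trees, representations of nodes by leaves appear in~\cite{PT93,CGKKK,CK25}. As in~\cite{CK25}, we will use whole subtrees as certificates.

\begin{Prop}\label{coding}
Every shallow set $W \subseteq H$ is $\MSO$-definable in $\tup{V,H}$ with parameters that are subsets of~$V$.
\end{Prop}
\begin{proof}
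We may split~$W$ into boundedly many parts and treat them separately. Sets of singletons are trivial. Counting supersets in~$W$ modulo~$3$, we may assume that at least two cones lie strictly between any two nested members.

For $X \in W$, set $X_0 := X$ and, as long as $X_i$ is a node, let $X_{i+1}$ be its child containing $\min X$. If $X_i$ is not a node for some $i \leq 2$, we can recover~$X$ from~$X_i$ by taking parents, and for fixed~$i$ these cones~$X_i$ form a shallow set. Hence two cases remain.
\begin{itemize}
\item[(A)] No member of~$W$ is a node or a singleton. For $X \in W$, we choose nodes $N_0 \subsetneq N_1 \subsetneq \cdots$ on the line of~$X$ with union~$X$ such that $X$ is the least member of~$W$ containing~$N_0$. This is possible as only finitely many members contain $\min X$.
\item[(B)] For every $X \in W$, the cones $N_0 := X_2$, $N_1 := X_1$, $N_2 := X_0$ are nodes and $X$ is the least member of~$W$ containing~$N_0$.
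\end{itemize}
We call $N_{3i}$ a \emph{mark} with \emph{owner}~$X$ and \emph{guard} $\tup{N_{3i+1},N_{3i+2}}$. The owner of a mark is the least member of~$W$ containing it. Hence no node~$M$ with $N_{3i} \subsetneq M \subseteq N_{3i+2}$ is a mark.

It is sufficient to define the marks. In case~(B), $W$ consists of their grandparents. In case~(A), it consists of the unions of strictly increasing sequences of marks, because the owners of the marks in such a sequence form a finite chain.

For every mark we choose one child that is a head and call it a \emph{switch.} The \emph{colour} of a cone is the parity of the number of switches containing it. Our parameter records the colours of the singletons. We call a non-empty set $S \subseteq X$ \emph{thick} in the cone~$X$ if, for all nodes $N \subsetneq N' \subseteq X$ with $N \cap S \neq \emptyset$, there is a node~$M$ with $N \subseteq M \subseteq N'$ that has two children meeting~$S$. We say that $X$ \emph{admits} a colour if some set of elements of this colour is thick in~$X$. This property is definable.

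\emph{Every cone~$X$ admits its own colour.} Let $S$ be the set of elements of~$X$ lying in no switch $Y \subsetneq X$. It contains $\min X$. Given $N \subsetneq N'$ as above, one of the nodes~$M$ with $N \subseteq M \subseteq N'$ is not a mark. For every child~$C$ of~$M$, we have $\min C \in S$.

Call a cone \emph{safe} if it contains the guard of every mark it contains. Let $Z \in W$, let $M \subseteq Z$ be a node containing a mark owned by~$Z$, and let $C$ be a child of~$M$. The owner of a mark inside~$C$ is either~$Z$, or it does not contain~$M$ and therefore lies inside~$C$. Consequently:
\begin{itemize}
\item If $\min Z \notin C$, all marks inside~$C$ have their owners inside~$C$. In particular, $C$ is safe.
\item If $M$ is a mark, all of its children are safe.
\end{itemize}

\emph{A safe cone~$X$ does not admit the other colour.} Suppose that $S$ is a thick set of the other colour. Then $S$ meets some maximal switch $Y \subsetneq X$. Let $Z$ be the owner and $\tup{N,N'}$ the guard of the parent of~$Y$. As $N' \subseteq X$, some node~$M$ between $N$ and~$N'$ has a child~$X'$ that meets~$S$ and is disjoint from~$Y$. Since $M$ is not a mark and $Y$ is maximal, $X'$ has the same colour as~$X$. Furthermore, $S \cap X'$ is thick in~$X'$ and $\min Z \notin X'$. So we can repeat the argument with~$X'$, and the next owner is contained in $X' \subsetneq Z$. This produces an infinite chain in~$W$, a contradiction.

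The children of a mark are safe and show both colours, while the children of any other node have the same colour. Hence a node is a mark if, and only if, no colour is admitted by all of its children.
\end{proof}

\begin{Cor}\label{quantify}
Suppose that all cones have diversity at most~$d$. Over $\tup{\fA,H}$, the logic $\CMSO$ can quantify over shallow sets~$W$ together with a naming and a label from a fixed finite set for each member of~$W$.
\end{Cor}
\begin{proof}
Labels amount to a partition of~$W$. To code the namings, we label each member by the function mapping its class numbers to those of the next larger member, and each element by its class number in the least member containing it. Decoding proceeds along a finite chain.

It remains to express that a coded set is shallow. It has an infinite descending chain if, and only if, there is an infinite set~$S$ such that every $s \in S$ is omitted by a member containing almost all of~$S$. It has an infinite ascending chain if, and only if, there are an element~$x$ and an infinite set~$S$ such that every $s \in S$ lies in a member that contains~$x$ and only finitely many elements of~$S$.
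\end{proof}

\section{Automata}\label{S:aut}

Next we introduce automata running on~$\fA[H]$. Throughout this section and the next one, all cones have diversity at most~$d$. We will have to assemble new structures from parts of given ones, so we start with a formalism for doing this.

\begin{Def}
(a) A \emph{sort} is a number $n \in [d]$, and its \emph{indices} are $0,\dots,n$. An \emph{operation} of sort~$n$ consists of
\begin{itemize}
\item countable sets of \emph{elements} and of \emph{holes,} where each hole~$h$ has a sort and one \emph{port} $\tup{h,i}$ for every index~$i$ of this sort,
\item a structure on the elements and ports, with the signature of~$\fA[H]$, where no port is in a unary relation and no ports of the same hole are related,
\item a function assigning an index of sort~$n$ to every element and every port.
\end{itemize}
We regard an operation as a structure on its elements and holes, with separate relations for all choices of indices.

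(b) A \emph{tree of operations} is a non-empty tree of height at most~$\omega$ obtained by repeatedly filling some holes with operations of the right sort. If an operation fills the hole~$h$, its elements and ports of index~$i$ are \emph{represented} in the parent by $\tup{h,i}$, and so on up to the root.

The \emph{product} of the tree is the operation consisting of all elements and all unfilled holes. Two elements or ports are related in the same way as their representatives in the operation where their paths meet. Unary relations are inherited, and indices are those of the representatives at the root.
\end{Def}

The product is associative: replacing disjoint connected parts of a tree by their products does not change the product of the tree.

By an \emph{automaton} we now mean a non-deterministic $\CMSO$-automaton reading trees of operations. Each state has a sort, a priority, and a transition sentence about operations of this sort whose holes are labelled by states. A run also assigns states to the unfilled holes. A tree of operations is an enriched tree in which the product is $\MSO$-interpretable. By Theorem~\ref{enriched}, every $\CMSO$-sentence~$\varphi$ therefore has an automaton accepting precisely the trees of sort~$1$ without unfilled holes whose product satisfies~$\varphi$.

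\begin{Def}
(a) A \emph{piece} consists of a cone~$X$, its \emph{root,} and a partition $\Pi \neq \{X\}$ of~$X$ into cones, its \emph{exits.} An \emph{inner cone} is a cone $Y \subsetneq X$ that properly contains an exit. The \emph{segment} $\tup{X,Z}$ is the piece whose exits are $Z$ and the sides of $\tup{X,Z}$. Its inner cones are those strictly between $Z$ and~$X$.

A shallow set~$W$ of inner cones \emph{cuts} a piece into smaller ones. Each $Y \in W \cup \{X\}$ is the root of one of them, whose exits are the maximal members of $W \cup \Pi$ properly contained in~$Y$.

(b) Given namings of its root and its exits, a piece determines an operation. The elements are the root and the inner cones, and the holes are the exits. The sort of a cone is its diversity. For $i>0$, the port $\tup{Y,i}$ behaves like a singleton from class~$i$ of~$Y$. The port $\tup{Y,0}$ is included in the cones above~$Y$ and has no other relations. Elements and $0$-ports have index~$0$. The other ports get their class number in the root.

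Each singleton determines an operation of sort~$1$ with no holes and one element, of index~$1$.
\end{Def}

\begin{Def}
Let $\cA$ be an automaton with positive priorities, some of whose states are called \emph{auxiliary.} A \emph{run} on a piece is a set~$R$ consisting of the root, the exits, and some inner cones, each with a naming and a state, such that the following holds.
\begin{itemize}
\item Every member has finitely many supersets in~$R$.
\item If $Y \in R$ is not an exit, its maximal proper subsets in~$R$ are the exits of a specified segment $\tup{Y,Z}$. No side of it has an auxiliary state, and its operation satisfies the transition sentence of the state at~$Y$.
\item Every infinite branch of $\tup{R,\supseteq}$ satisfies the parity condition.
\end{itemize}
It is an \emph{$i$-run} if all inner cones in~$R$ have priority at most~$i$. A run is \emph{complete} if its root is the universe of~$\fA$ and has the initial state, its exits are the singletons, and their states accept the corresponding operations.
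\end{Def}

The segments of a run form a tree of operations whose product is the operation of the piece. Note that a piece with a $0$-run is a segment.

\begin{Lem}\label{normal}
For every $\CMSO$-sentence~$\varphi$, there is an automaton~$\cA$ as above with the following properties.
\begin{itemize}
\item[\upshape(a)] If $\cA$ accepts a tree without unfilled holes, its product satisfies~$\varphi$.
\item[\upshape(b)] If $\fA$ has at least two elements and $\fA[H] \models \varphi$, there is a complete run.
\item[\upshape(c)] Every run on a piece can be extended so that it contains a given shallow set of inner cones, with priority~$1$ at all new cones.
\item[\upshape(d)] If we change the namings of some cones in a run, we obtain a run again by changing the states at these cones, without changing their priorities.
\end{itemize}
\end{Lem}
\begin{proof}
Start with the automaton for~$\varphi$ described above, with positive priorities and no auxiliary states. It satisfies~(a). For~(b), use the segments $\tup{X,\{\min X\}}$ where $X$ is a head with at least two elements.

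Let $m$ bound the quantifier ranks and the moduli of the transition sentences. The \emph{type} of an operation whose holes are labelled by states is its theory with these bounds. Filling one hole is a disjoint union followed by a quantifier-free interpretation, so the type of the result is determined by the types of the two parts (with the hole marked). We add all realised types as auxiliary states of priority~$1$. In a transition, at most one hole may carry a type, and it is treated as if it were filled by an operation of this type. A transition from a type checks that the resulting operation has that type.

In an accepting run, auxiliary states occur in finite chains. Multiplying out these chains gives a run of the old automaton on a tree with the same product. So (a) is preserved. For~(c), note that every inner cone outside the run is an inner cone of one of its segments. A shallow set cuts each segment into finitely many segments, and we can label the cuts by the appropriate types.

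Finally, we replace each state~$q$ by the pairs $\tup{q,\pi}$ where $\pi$ permutes the positive indices of its sort. The new transition sentences apply the permutations at the root and at the holes before evaluating the old ones. Permuting indices on both sides of a filled hole does not affect the product. Hence we obtain~(d) while keeping (a)--(c).
\end{proof}

\section{Elimination}\label{S:elim}

We can now remove arbitrary quantifiers over sets of cones.

\begin{Thm}\label{elim}
For every~$d$ and every $\CMSO$-sentence~$\varphi$, there is a $\CMSO$-sentence~$\varphi^*$ such that
\[
  \fA[H] \models \varphi \quad\text{iff}\quad \tup{\fA,H} \models \varphi^*,
\]
for all countable structures~$\fA$ and all hierarchies~$H$ whose cones have diversity at most~$d$.
\end{Thm}

The rest of this section contains the proof. Let $\cA$ and $\cB$ be the automata from Lemma~\ref{normal} for $\varphi$ and~$\neg\varphi$, with state sets $Q$ and~$P$. A run is not shallow, so a formula cannot guess it. Instead we use a weaker property of~$\cA$ that still rules out a run of~$\cB$. The bounded unfolding in its last clause is the idea behind the separation theorems of Rabin~\cite{Rabin70} and of Santocanale and Arnold~\cite{SA05}.

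To \emph{label} a cone means to give it a naming and a state of~$\cA$. A piece is \emph{labelled} if its root and its exits are.

\begin{Def}
We define properties $\Phi_{i,j}$ of labelled pieces by induction on $i+j$. All sets~$W$ below consist of inner cones, and all new labels have priority at most~$i$.

(1) For $ij=0$: if $i=0$, the piece is a segment; and if it is a segment, $\cA$ has an $i$-run on it extending the labelling.

(2) For odd~$i$ and $j>0$: some labelled shallow set~$W$ cuts the piece into pieces satisfying $\Phi_{i-1,j}$.

(3) For even $i>0$ and odd~$j$: every shallow set~$W$ can be labelled so that it cuts the piece into pieces satisfying $\Phi_{i,j-1}$.

(4) For even $i,j>0$, we set $\Phi_{i,j} := \Psi_{|Q \times P|}$. Here $\Psi_0$ is true, and $\Psi_{n+1}$ states that every antichain~$W$ can be labelled so that the top piece satisfies $\Phi_{i,j-1}$ and every piece with root in~$W$ satisfies~$\Psi'_n$. The property $\Psi'_n$ states that there is an antichain~$W'$ of inner cones, labelled with priority exactly~$i$, such that the top piece satisfies $\Phi_{i-1,j}$ and every piece with root in~$W'$ satisfies~$\Psi_n$.
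\end{Def}

\begin{Lem}\label{complete}
Each $\Phi_{i,j}$ is $\CMSO$-definable over $\tup{\fA,H}$. It holds whenever the labelling of the piece extends to an $i$-run of~$\cA$.
\end{Lem}
\begin{proof}
Labelled pieces and all the sets~$W$ are covered by Corollary~\ref{quantify}. So are runs on a segment, since they have only finitely many inner cones. It remains to evaluate a transition sentence on a segment $\tup{X,Z}$. We represent every exit by one of its elements. Every node~$N$ with $Z \subsetneq N \subseteq X$ has a side among its children. We choose one and use copies of its representative for~$N$ and for the child of~$N$ containing~$Z$. This accounts for all inner cones, and one further copy represents~$X$. Thus the operation of the segment is obtained by a transduction.

The second claim follows by induction. In case~(1) it is clear. In case~(2), take the inner cones of priority~$i$ in the run. They form a shallow set by the parity condition. In case~(3), extend the run to~$W$ by Lemma~\ref{normal}\,(c). In case~(4), do the same for~$W$ and let $W'$ consist of the maximal inner cones of priority~$i$ in the run on the respective piece.
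\end{proof}

For $S \subseteq Q \times P$, let $w_{i,j}(S)$ be the set of pairs $\tup{q,p}$ for which there are two trees of operations with the same product such that
\begin{itemize}
\item the first carries a run of~$\cA$ starting in~$q$, with priorities at most~$i$ at all filled holes,
\item the second carries a run of~$\cB$ starting in~$p$, with priorities at most~$j$ at all filled holes,
\item at every unfilled hole the two states form a pair in~$S$.
\end{itemize}
Both runs must satisfy the parity condition. The set $w_{i,j}(S)$ is monotone in $i$, $j$, and~$S$.

\begin{Lem}\label{sound}
Suppose that a labelled piece satisfies $\Phi_{i,j}$ and carries a $j$-run of~$\cB$ with the same namings at the root and the exits. If $S$ contains the pairs of states at all exits, the pair at the root belongs to $w_{i,j}(S)$.
\end{Lem}
\begin{proof}
We use induction on $i+j$ and write $w := w_{i,j}$. Call a pair \emph{admissible} if its priorities are at most $i$ and~$j$, respectively. Substituting witnesses into the holes of witnesses shows that
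\[
  w(S \cup T) = w(S)\,, \quad\text{for every set } T \subseteq w(S) \text{ of admissible pairs.} \tag{$*$}
\]

In case~(1), the piece is a segment and it carries runs of both automata. These are the desired witnesses.

In the other cases $j \geq 1$. Whenever the definition of $\Phi_{i,j}$ provides a labelled shallow set, we may assume by Lemma~\ref{normal}\,(c) and~(d) that the run of~$\cB$ contains it, with the same namings. The pairs at its members are admissible.

In case~(2), let $W$ be the given set. In case~(3), let $W$ be the set of inner cones where the run of~$\cB$ has priority~$j$. In both cases the inductive hypothesis applies to every piece cut out by~$W$. Since $W$ has no infinite descending chain, it follows from~$(*)$ by well-founded induction that the pairs at all members of~$W$, and at the root, belong to $w(S)$.

In case~(4), let $I$ be the set of admissible pairs with first priority~$i$, and $J$ the set of those with second priority~$j$. Set
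\[
  F(T) := w\bigl(S \cup \bigl(J \cap w(S \cup (I \cap T))\bigr)\bigr)\,.
\]
We claim that the pair at the root lies in $F^n(Q \times P)$ whenever the piece satisfies~$\Psi_n$. For the step to $n+1$, let $W$ consist of the maximal inner cones where the run of~$\cB$ has priority~$j$. Consider $Y \in W$ and the antichain~$W'$ below it. The pairs at~$W'$ lie in $I \cap F^n(Q \times P)$. By the inductive hypothesis for $\Phi_{i-1,j}$, the pair at~$Y$ lies in $J \cap w(S \cup (I \cap F^n(Q \times P)))$. The top piece carries a $(j-1)$-run of~$\cB$, so the claim follows from the inductive hypothesis for $\Phi_{i,j-1}$.

For $n = |Q \times P|$, the set $T := F^n(Q \times P)$ satisfies $T = F(T)$. Starting with a witness for a pair in~$T$, we can therefore keep filling all holes whose pair is not in~$S$. After $\omega$ steps we obtain two trees that have the same product, by associativity. An infinite branch either stays in one witness from some point on, or it passes through infinitely many pairs from~$I$ and infinitely many from~$J$. As $i$ and~$j$ are even, both runs satisfy the parity condition. Hence $T \subseteq w(S)$.
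\end{proof}

\begin{proof}[Proof of Theorem~\ref{elim}]
Structures with one element can be treated separately. Let $i$ and~$j$ be the largest priorities of $\cA$ and~$\cB$. Consider the piece whose root is the universe and whose exits are the singletons. The sentence~$\varphi^*$ states that this piece satisfies $\Phi_{i,j}$ for some labelling where the root has the initial state and the state at each singleton accepts the corresponding operation.

If $\fA[H] \models \varphi$, then $\varphi^*$ holds by Lemmas \ref{normal}\,(b) and~\ref{complete}. Conversely, suppose that $\varphi^*$ holds and $\fA[H] \models \neg\varphi$. Then $\cB$ has a complete run, and Lemma~\ref{sound} provides two trees with the same product. For each unfilled hole there is a one-element operation accepted by both of its states. After filling these in, the first tree is accepted by~$\cA$ and the second one by~$\cB$. Their common product satisfies both $\varphi$ and~$\neg\varphi$, a contradiction.
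\end{proof}

We will apply the theorem in the following form, which can be iterated.

\begin{Cor}\label{transfer}
Given $d$, a sentence~$\varphi$, and a formula $\chi(X;\bar P)$ of\/ $\CMSO$, there is a $\CMSO$-formula $\varphi^\chi(\bar P)$ with the following property. Let $H,H'$ be hierarchies on a graph~$G$ whose cones have rank at most~$d$ and such that $H \cup H'$ is laminar. If $\chi(X;\bar P)$ defines $H'$ in $G[H]$, then
\[
  G[H'] \models \varphi \quad\text{iff}\quad G[H] \models \varphi^\chi(\bar P)\,.
\]
\end{Cor}
\begin{proof}
For $X \in H'$, set $\dn X := \{\, Y \in H \mid Y \subseteq X \,\}$. These sets form a definable laminar family on $\fA := \tup{G[H],\bar P}$ and they have diversity at most $2^d+1$. The hierarchy~$H^*$ they generate is definable and obeys the same bound. It contains every~$\dn X$, since the map~$\dn$ preserves the full set, singletons, nodes, and children. Hence $G[H']$ is interpretable in $\fA[H^*]$, and we can apply Theorem~\ref{elim}.
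\end{proof}

\section{Decompositions}\label{S:decomp}

In this section we fix a graph $G = \tup{V,E}$ of width at most~$k$.

\begin{Def}
(a) A \emph{bundle} of a node is a union of some of its children. We call a bundle \emph{finite} or \emph{infinite} according to the number of these children. A node is \emph{$d$-flat} if all its bundles have rank at most~$d$.

(b) A \emph{refinement step} selects for every node of~$H$ a laminar family of bundles of bounded rank, such that these families are $\CMSO$-definable in $G[H]$ with parameters. Its result is the hierarchy~$H'$ generated by $H$ and all these bundles.
\end{Def}

Note that $H \cup H'$ is laminar. The nodes of~$H'$ and their children are those generated by the selected families on the sets of children of the old nodes. In particular, a node where nothing is selected stays as it is. Our parameters will be labellings of children. Since a cone has at most one parent, they can be chosen independently for all nodes. We can therefore describe a step one node at a time. The \emph{trivial} hierarchy consists of $V$ and the singletons.

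\begin{Thm}\label{decomp}
There are numbers $r,d$, depending only on~$k$, such that $r$ refinement steps turn the trivial hierarchy into one where every node is $d$-flat.
\end{Thm}

We simply say \emph{flat} for $d$-flat with bounded~$d$. The plan is to increase the connectivity of the nodes that are not flat until they become finite. This is in the spirit of the tangle arguments in~\cite{Kalampakas26,Siebertz26}, with ultrafilters in place of tangles. The solid sets defined next play the role of the titanic sets used in~\cite{Siebertz26}.

\begin{Def}
(a) A set $Y \subseteq V$ of finite rank is \emph{solid} if there is an ultrafilter~$u_Y$ on~$V$ containing~$Y$ such that $\rho(Z) \geq \rho(Y)$, for all $Z \subseteq Y$ in~$u_Y$.

(b) A node is \emph{$c$-connected} if its children are solid and all its infinite bundles have rank at least~$c$. An infinite bundle of rank exactly~$c$ is then called \emph{tight.} A tight bundle is \emph{reduced} if removing a non-empty finite bundle from it never leaves a tight one.
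\end{Def}

Singletons are solid, so the node of the trivial hierarchy is $0$-connected.

\begin{Lem}\label{solid}
Let $N$ be a $c$-connected node of finite rank.
\begin{itemize}
\item[\upshape(a)] For $Z \subseteq N$, the union $Z^*$ of all children~$Y$ with $Z \in u_Y$ satisfies $\rho(Z^*) \leq \rho(Z)$.
\item[\upshape(b)] Every tight bundle is solid.
\item[\upshape(c)] If $c>k$, then $N$ has finitely many children.
\end{itemize}
\end{Lem}
\begin{proof}
(a) If $Z \in u_Y$, then $\rho(Z \cap Y) \geq \rho(Y)$, so $\rho(Z \cup Y) \leq \rho(Z)$ by submodularity. Otherwise $\rho(Y \setminus Z) \geq \rho(Y)$, so $\rho(Z \setminus Y) \leq \rho(Z)$. Treat the children one after the other and pass to the limit.

(b) For an infinite bundle~$X$, fix a non-principal ultrafilter~$\mu$ on the children in~$X$. The sets~$Z$ with $\{\, Y \mid Z \in u_Y \,\} \in \mu$ form a non-principal ultrafilter~$u$ containing~$X$. For $Z \subseteq X$ in~$u$, the bundle~$Z^*$ is infinite. Hence $\rho(Z) \geq c$.

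(c) Otherwise, take the ultrafilter~$u$ from~(b) for $X = N$. It selects an infinite branch of a $k$-term for~$G$. By Lemma~\ref{branch}, it contains a subset of~$N$ of rank at most $k<c$.
\end{proof}

Flat nodes will be produced by the following lemma. Given a family~$\cL$ of bundles, a \emph{block} is a maximal union of children that are not separated by any member of~$\cL$.

\begin{Lem}\label{linear}
Let $U$ be a bundle of bounded rank and $\cL$ a family of bundles in~$U$ of bounded rank that is closed under binary unions and intersections. Suppose that both are definable with parameters. Then a refinement step can arrange that every new node inside~$U$ is flat or is a block, with the old children as its children.
\end{Lem}
\begin{proof}
For children $x,y$ in~$U$, write $x \leq y$ if every member of~$\cL$ containing~$y$ contains~$x$. The classes of this preorder are the blocks. Every downward closed set is a limit of $\cL \cup \{\emptyset,U\}$, so it has bounded rank.

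Let $D_x$ be the set of children strictly below~$x$. If $x$ ranges over an antichain, the union of the sets~$D_x$ is downward closed and avoids the antichain. The cones inside its members form a set of bounded diversity in $G[H]$. By Lemma~\ref{comp}, only boundedly many of these sets~$D_x$ are distinct. Hence the preorder $x \sqsubseteq y$ given by $D_x \subseteq D_y$ has bounded width. By the Theorem of Dilworth, we can partition it into boundedly many chains $C_1,\dots,C_m$, which we use as parameters.

Associate with~$x$ the tuple of the initial segments $\{\, z \in C_i \mid z \sqsubseteq x \,\}$, for $i \in [m]$. Comparing these tuples lexicographically gives a definable total preorder~$\preceq$ that extends~$\sqsubseteq$ and has the same classes. In particular, $x<y$ implies $x \prec y$, and every class of~$\preceq$ is a union of blocks.

We select the blocks and the sets $\{\, z \mid z \preceq x \,\}$. A new node that is not a block is of the second kind. Its children are $B := \{\, z \mid z \prec x \,\}$, if non-empty, and the blocks in the class of~$x$. The union of~$B$ with any of these blocks is downward closed. So every bundle of this node is a difference of two downward closed sets.
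\end{proof}

Let us collect some facts about tight bundles $X,Y$ of a $c$-connected node.
\begin{itemize}
\item[(T1)] If $X \cap Y$ is infinite, then $X \cap Y$ and $X \cup Y$ are tight. If $X \setminus Y$ and $Y \setminus X$ are infinite, they are tight. Infinite limits of tight bundles are tight.
\item[(T2)] If $X$ is reduced, each of $X \cap Y$ and $X \setminus Y$ is empty or infinite.
\item[(T3)] A tight union of reduced bundles is reduced.
\end{itemize}
Here (T1) follows from submodularity, (T2) from~(T1), and (T3) from~(T2).

As in the theory of modular decompositions~\cite{CD08}, we call a reduced bundle \emph{strong} if it overlaps no reduced bundle. The \emph{component} of a reduced bundle is its connected component in the overlap graph of all reduced bundles. The union of a component is reduced, by (T1)--(T3). It is also strong: a reduced bundle outside the component that meets the union either lies in one member or, by connectivity, contains all of them.

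\begin{Lem}\label{stepone}
Three refinement steps turn a $c$-connected node of bounded rank into nodes each of which is flat, or is $c$-connected and has no reduced bundle.
\end{Lem}
\begin{proof}
First we select the strong bundles. Let $N$ be one of the resulting nodes. Its children are old children or unions of chains of strong bundles, and the latter are reduced. So $N$ is $c$-connected, by Lemma~\ref{solid}\,(b). Neither $N$ nor its children overlap a reduced bundle of the old node. By~(T2), a finite bundle of the old node that can be removed from a tight bundle avoids all reduced bundles inside it. Hence every reduced bundle of~$N$ is also reduced in the old node. Until the last paragraph, `tight' and `reduced' refer to the old node.

Call a reduced bundle $R \subsetneq N$ \emph{wide} if it meets two children of~$N$. Then $R$ is a bundle of~$N$, and all members of its component are wide. The union of the component is strong, so it equals~$N$.

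Suppose that a wide bundle~$R$ exists. Then $N$ is tight and $R$ overlaps a wide bundle~$R'$. The sets $A := R \setminus R'$ and $A' := R' \setminus R$ are disjoint and tight. Let $\cL_A$ be the family of all bundles of~$N$ of rank~$c$ that contain~$A$, and similarly for~$A'$. By~(T1), both families are closed under non-empty unions and intersections. In the second step we select $A$ and $N \setminus A$, and we apply Lemma~\ref{linear} to $N \setminus A$ with the traces of~$\cL_A$ and to~$A$ with the traces of~$\cL_{A'}$. Every resulting node that is not flat is $c$-connected. Up to symmetry, it lies in a block~$B$ of~$\cL_A$ disjoint from~$A$.

We claim that $B$ contains no wide bundle. Let $L^+$ be the least member of~$\cL_A$ containing~$B$. Then $L^- := L^+ \setminus B$ is the union of the members inside~$L^+$ that avoid~$B$, so $L^- \in \cL_A$. Suppose that a wide bundle~$X$ overlaps~$B$. If $X$ meets~$L^-$, then $L^- \cup X \in \cL_A$, by (T1) and~(T2). Otherwise $X \setminus L^+$ is non-empty, hence infinite, and $L^+ \setminus X \in \cL_A$. In both cases a member of~$\cL_A$ splits~$B$, which is impossible. So the component of a wide bundle inside~$B$ would stay inside~$B$, although its union is~$N$. This proves the claim.

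Now a node that is not flat has no reduced bundle, except possibly the node itself. In that case, the third step selects the union of all children but one.
\end{proof}

\begin{Lem}\label{trim}
Let $K$ be a maximal tight bundle of a $c$-connected node. Only finitely many children in~$K$ belong to other maximal tight bundles.
\end{Lem}
\begin{proof}
By~(T1), distinct maximal tight bundles have finite intersection. If the claim fails, there are therefore maximal tight bundles $K_0,K_1,\ldots \neq K$, each containing a child in~$K$ that lies in no earlier one. Set
\[
  Y_n := K_n \setminus \bigcup_{m<n} K_m\,, \qquad F_n := Y_n \cap K\,, \qquad Z_n := Y_n \setminus K\,.
\]
By~(T1), $Y_n$ and $Z_n$ are tight. The sets~$F_n$ are non-empty, disjoint, and of rank at most~$2c$. Choose tuples~$\bar a_n$ of vertices, all of the same length, such that $\bar a_n$ represents all classes of~$F_n$. By the Theorem of Ramsey, we can pass to a subsequence where the adjacencies between $\bar a_m$ and~$\bar a_n$ are the same for all $m<n$. Let $F$ be the union of the remaining sets~$F_n$. Since $K \setminus F$ is a limit of tight bundles, $F$ has finite rank.

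Let $\tau_n$ be the tuple of the $\approx_F$-classes of~$\bar a_n$. There is an infinite set~$J$ of indices~$n$ on which $\tau_n$, $\{\, \tau_m \mid m<n \,\}$, and $\{\, \tau_m \mid m>n \,\}$ are constant. Fix $j \in J$ and consider the matrix defining $\rho(Z_j \cup F_n)$, for $n \in J$. Up to repetitions, its rows are given by $Z_j$ and~$\bar a_n$, and its columns by $V \setminus (F \cup Z_j)$ and the tuples~$\bar a_m$ with $m \neq n$. By our choices, these matrices agree up to repeated rows and columns. Thus
\[
  \rho(Z_j \cup F_n) = \rho(Z_j \cup F_j) = c\,.
\]
By~(T1) and maximality, $F_n \subseteq K_j$ for all $n \in J$. So $K \cap K_j$ is infinite, a contradiction.
\end{proof}

\begin{Lem}\label{steptwo}
Two refinement steps turn a $c$-connected node without reduced bundles into nodes each of which is flat or $(c+1)$-connected.
\end{Lem}
\begin{proof}
By~(T1), every tight bundle lies in a maximal one. For each maximal tight bundle~$K$, let $K^\circ$ be the result of removing all other maximal tight bundles from~$K$. By Lemma~\ref{trim} and~(T1), $K \setminus K^\circ$ is finite and $K^\circ$ is tight. We select these disjoint bundles. The node above them, if there is one, has solid children, and every~$K$ contains only finitely many of them. So it is $(c+1)$-connected.

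Now consider a node $X_0 := K^\circ$. As no bundle is reduced, we can repeatedly remove non-empty finite bundles while staying tight, taking intersections at limit stages. This gives tight bundles $(X_\alpha)_{\alpha<\lambda}$, for a countable limit ordinal~$\lambda$, whose intersection is finite. Choose a child in $X_\alpha \setminus X_{\alpha+1}$ for every~$\alpha$ in a cofinal sequence of type~$\omega$, and use these children as a parameter. Let $\cL$ be the family of tight bundles in~$X_0$ that contain almost all of them. It is closed under binary unions and intersections, and it contains every~$X_\alpha$. So its blocks are finite. We conclude by Lemma~\ref{linear}, since a node with finitely many solid children is $(c+1)$-connected.
\end{proof}

It remains to deal with finite nodes. We reduce them to finite graphs by a port construction similar to those in~\cite{Kalampakas26,Siebertz26}.

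\begin{Lem}\label{stepthree}
If all cones have rank at most~$d$, one refinement step turns every node~$N$ with finitely many children, all of them solid, into flat nodes.
\end{Lem}
\begin{proof}
We first arrange the children as the leaves of a binary tree whose subtrees are bundles of rank at most $k+d$. Fix a $k$-term for~$G$. For the set~$X$ of vertices below a position, Lemma~\ref{solid}\,(a) gives $\rho((X \cap N)^*) \leq k+d$. These bundles split along the term. At a sufficiently large depth, the ultrafilters of all children in one of them select the same branch. If there are several such children, the branch is infinite. Then every union~$U$ of them has rank at most~$k$, since $U = (U \cap X_n)^*$ for the sets~$X_n$ from Lemma~\ref{branch}. So we may continue splitting arbitrarily.

Let $G_N$ be the finite graph with a vertex~$m_Y$ for each child~$Y$ and a vertex for each class of~$Y$. We join $m_Y$ to the classes of~$Y$, and we join classes of different children if they are adjacent in~$G$. The above tree shows that $G_N$ has bounded rank-width, hence bounded clique-width~\cite{OS06}. By Lemma~\ref{naming}, $G_N$ is definable on boundedly many copies of the children of~$N$. We apply Theorem~\ref{finite} to~$G_N$ and, for each set~$X$ in the resulting family, we select the union of all~$Y$ with $m_Y \in X$.

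Every bundle of a new node arises in this way from a set~$X$ of bounded rank~$\ell$ in~$G_N$. For at most $2\ell$ children~$Y$, the set~$X$ separates $m_Y$ from a class of~$Y$, because the vertices~$m_Y$ on either side give an identity submatrix. Moving these classes to the side of~$m_Y$ changes the rank by a bounded amount. The rank of the bundle in~$G$ exceeds the resulting rank by at most $\rho(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decomp}]
Apply Lemmas \ref{stepone} and~\ref{steptwo} for $c = 0,\dots,k$. The ranks of all cones stay bounded, and afterwards every node is flat or $(k+1)$-connected. Conclude by Lemmas \ref{solid}\,(c) and~\ref{stepthree}.
\end{proof}

\section{Recognisability}\label{S:rec}

A hierarchy with flat nodes is not yet a term, since its lines may be dense and its nodes may have infinitely many children. We bridge this gap with enriched trees of a simple kind.

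\begin{Def}
(a) A \emph{mixed tree} is a countable enriched tree where each successor set is either a linear order or a set without structure, depending on the label of the parent.

(b) A \emph{code} is a tree with at most two successors per position where the root and some other positions are labelled. It denotes the mixed tree formed by the labelled positions, where siblings are ordered from left to right if their parent requires an order.
\end{Def}

\begin{Prop}\label{invariant}
Let $L$ be an isomorphism-closed class of mixed trees. If the codes of its members form a regular language, then $L$ is $\CMSO$-definable.
\end{Prop}
\begin{proof}
The \emph{gadget} of a labelled position is the part of the code from this position down to the next labelled ones, which become unlabelled holes. A parity automaton for codes can be converted into one that assigns states to labelled positions only, by recording in the state the largest priority seen since the previous such position. The transitions from a state~$q$ then form a regular set $\delta(q)$ of gadgets whose holes carry states. Let $\cA$ and~$\cB$ be such automata for the codes of~$L$ and for the complement, with state sets $Q$ and~$P$.

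Call a family $\delta = (\delta(q))_{q \in Q}$ \emph{sound} if $\cA$, with its transitions replaced by~$\delta$, accepts only codes of members of~$L$. We show that soundness is preserved when all sets $\delta(q)$ are closed under one of two equivalence relations.

The first one relates gadgets with the same root label that denote isomorphic successor structures, including the states. Exchanging such gadgets throughout a code does not change the tree it denotes, so soundness is preserved.

For the second one, let $\beta(g)$ be the set of all $\tup{p,S}$ such that one can add states from~$P$ to the holes of~$g$ to form a transition of~$\cB$ from~$p$, with $S \subseteq Q \times P$ the set of pairs at the holes. We relate $g$ and~$g'$ if $\beta(g) = \beta(g')$. This relation has finitely many classes, all regular. Suppose that some code is accepted both with the closure of~$\delta$ and by~$\cB$. We build a new code from the root downwards such that every labelled position copies the two states of an old one. If the old position has states $\tup{q,p}$ and gadget~$g$, we use a gadget $g' \in \delta(q)$ with $\beta(g') = \beta(g)$. It carries a transition of~$\cB$ from~$p$ with the same set of pairs as the one used at~$g$. Each hole of~$g'$ copies a hole of~$g$ with the same pair. Every sequence of states along a new branch occurs along an old one. So the new code is accepted with~$\delta$ and by~$\cB$, which means that $\delta$ is not sound.

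Starting with the transitions of~$\cA$, apply the two closures alternately. Since the second relation has finite index, this process stabilises. We obtain an automaton for the codes of~$L$ whose transition sets are regular and depend only on the root label and the successor structure.

For ordered successors, they are $\MSO$-definable by Theorem~\ref{ccp}. For unordered ones, the same theorem gives an $\MSO$-definable class of labelled orders that is closed under reordering. Every order can be rearranged as $q_1^{n_1} \cdots q_m^{n_m}$ with $n_i \leq \omega$. For a fixed quantifier rank, the theory of this word depends only on which~$n_i$ are infinite and on the other ones up to some threshold and modulus. Hence all transitions are $\CMSO$-definable, and the claim follows by Theorem~\ref{enriched}.
\end{proof}

\begin{Prop}\label{flat}
For every recognisable class~$K$ and every~$d$, there is a $\CMSO$-sentence~$\psi$ such that
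\[
  G[H] \models \psi \quad\text{iff}\quad G \in K\,,
\]
whenever all nodes of~$H$ are $d$-flat.
\end{Prop}
\begin{proof}
We first show that the edge relation is $\MSO$-definable in $\tup{H,\subseteq}$ with parameters. Set $D := 2^d$ and fix namings of all cones. For distinct children $Y,Z$ of a node, let $e(Y,Z) \subseteq [D]^2$ record which of their classes are adjacent. Call $Y$ and~$Y'$ \emph{twins} if $e(Y,Z) = e(Y',Z)$ for all other children~$Z$.

Set $m := (D+1)^D+1$ and suppose that there are $n>m^3$ children no two of which are twins. Fix a distinguishing child for each pair. For a random choice of $m$ of the $n$ children, the expected number of pairs chosen together with their distinguishing child is at most $n^2(m/n)^3<1$. Take a choice without such pairs. Its union has at most $D$ classes, so two chosen children induce the same partial map from class numbers to these classes. No child outside the choice distinguishes them, a contradiction.

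Hence a maximal set~$M$ of pairwise non-twins has bounded size. Give each member of~$M$ a colour of its own, and colour every other child~$Y$ by a twin $Y_0 \in M$ and the value $e(Y,Y_0)$. Then children of the same colour are twins. After splitting all colour classes of size two, $e(Y,Z)$ depends only on the colours of $Y$ and~$Z$, since we can pass between any two pairs with the same colours by exchanging one entry at a time. We store the colours at the children and the table of values at the node. By Lemma~\ref{naming}, adjacency of $x$ and~$y$ can now be read off at $[x,y]$.

Next, consider the mixed tree~$t$ whose vertices are the lines and the cones, the latter labelled by the above parameters. Its root is the line of~$V$. The successors of a line are its cones, ordered by inclusion. The successors of a cone are the lines whose heads are children of it, without an order. We have $Y \subseteq X$ if, and only if, $Y$ lies in the subtree of~$X$ or of a smaller sibling of~$X$. So $G = I(t)$, for a fixed $\MSO$-interpretation~$I$.

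By Lemma~\ref{interp} and Proposition~\ref{invariant}, the class of mixed trees~$s$ with $I(s) \in K$ is $\CMSO$-definable. The tree~$t$ is obtained from $G[H]$ by a transduction, with each line represented by a copy of its singleton. The sentence~$\psi$ states that, for some parameters, this transduction produces a mixed tree from that class in which $I$ defines the given graph on the singletons.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The value of a $k$-term is $\MSO$-interpretable in it, and on binary trees finiteness and modulo counting are $\MSO$-definable. By the Theorem of Rabin, every $\CMSO$-definable class is therefore recognisable.

Conversely, let $K$ be recognisable and fix~$k$. By Theorem~\ref{decomp}, there are a number~$d$ and formulae $\chi_0,\dots,\chi_{r-1}$ such that every graph of width at most~$k$ has hierarchies $H_0,\dots,H_r$ with the following properties: $H_0$ is trivial, $\chi_i$ defines $H_{i+1}$ in $G[H_i]$ with parameters, $H_i \cup H_{i+1}$ is laminar, all cones have rank at most~$d$, and all nodes of~$H_r$ are $d$-flat.

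Let $\psi_r$ state that all nodes are $d$-flat and that the sentence from Proposition~\ref{flat} holds. For $i<r$, we use Corollary~\ref{transfer} to set
\[
  \psi_i := \exists \bar P\,\bigl[\vartheta_i(\bar P) \land \psi_{i+1}^{\chi_i}(\bar P)\bigr]\,,
\]
where $\vartheta_i$ states that $\chi_i$ defines a hierarchy whose cones have rank at most~$d$ and overlap none of the given cones. Since $G[H_0]$ is just~$G$ with at most one additional element, $\psi_0$ translates into a $\CMSO$-sentence about~$G$. Every countable graph satisfying it belongs to~$K$, and every graph in~$K$ of width at most~$k$ satisfies it.
\end{proof}

The proof shows that every recognisable class, of bounded width or not, agrees with a $\CMSO$-definable one on the graphs of width at most~$k$. This applies to order-invariant sentences, because the left-to-right order on the leaves of a term is $\MSO$-definable.

\begin{Cor}
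Let $\varphi$ be an $\MSO$-sentence about linearly ordered graphs whose truth in a countable graph does not depend on the order. For every~$k$, it is equivalent to a $\CMSO$-sentence on the countable graphs of clique-width at most~$k$.
\end{Cor}

\begin{Open}
Does Theorem~\ref{main} extend to countable structures with relations of arbitrary arity that are interpretable in labelled binary trees?
\end{Open}

{\small
\begin{thebibliography}{99}
\bibitem{Blumensath25} A.~Blumensath, \emph{Automata for enriched trees and applications}, arXiv:2502.15316, 2025.
\bibitem{BCL08} A.~Blumensath, T.~Colcombet, and C.~L\"oding, \emph{Logical theories and compatible operations}, in Logic and Automata: History and Perspectives, Amsterdam University Press, 2008.
\bibitem{BK05} A.~Blumensath and S.~Kreutzer, \emph{An extension of Muchnik's theorem}, J.~Logic Comput., 15 (2005).
\bibitem{BGP21} M.~Boja\'nczyk, M.~Grohe, and M.~Pilipczuk, \emph{Definable decompositions for graphs of bounded linear cliquewidth}, Log. Methods Comput. Sci., 17 (2021).
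\bibitem{BP16} M.~Boja\'nczyk and M.~Pilipczuk, \emph{Definability equals recognizability for graphs of bounded treewidth}, in Proc. LICS, 2016.
\bibitem{CGKKK} R.~Campbell, B.~Guillon, M.~M. Kant\'e, E.~J. Kim, and N.~K\"ohler, \emph{CMSO-transductions for tree-like graph decompositions}, arXiv:2412.04970.
\bibitem{CK25} R.~Campbell and N.~K\"ohler, \emph{The role of counting quantifiers in laminar set systems}, preprint.
\bibitem{CCP18} O.~Carton, T.~Colcombet, and G.~Puppis, \emph{An algebraic approach to MSO-definability on countable linear orderings}, J.~Symb. Log., 83 (2018).
\bibitem{Colcombet10} T.~Colcombet, \emph{Factorization forests for infinite words and applications to countable scattered linear orderings}, Theoret. Comput. Sci., 411 (2010).
\bibitem{Courcelle90} B.~Courcelle, \emph{The monadic second-order logic of graphs~I: Recognizable sets of finite graphs}, Inform. and Comput., 85 (1990).
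\bibitem{Courcelle04} B.~Courcelle, \emph{Clique-width of countable graphs: a compactness property}, Discrete Math., 276 (2004).
\bibitem{CD08} B.~Courcelle and C.~Delhomm\'e, \emph{The modular decomposition of countable graphs. Definition and construction in monadic second-order logic}, Theoret. Comput. Sci., 394 (2008).
\bibitem{Kalampakas26} A.~Kalampakas, \emph{Recognizability equals CMSO-definability for graphs of rank-width at most two}, arXiv:2607.10594, 2026.
\bibitem{OS06} S.~Oum and P.~Seymour, \emph{Approximating clique-width and branch-width}, J.~Combin. Theory Ser.~B, 96 (2006).
\bibitem{PT93} A.~Potthoff and W.~Thomas, \emph{Regular tree languages without unary symbols are star-free}, in Proc. FCT, 1993.
\bibitem{Rabin69} M.~O. Rabin, \emph{Decidability of second-order theories and automata on infinite trees}, Trans. Amer. Math. Soc., 141 (1969).
\bibitem{Rabin70} M.~O. Rabin, \emph{Weakly definable relations and special automata}, in Mathematical Logic and Foundations of Set Theory, North-Holland, 1970.
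\bibitem{SA05} L.~Santocanale and A.~Arnold, \emph{Ambiguous classes in $\mu$-calculi hierarchies}, Theoret. Comput. Sci., 333 (2005).
\bibitem{Siebertz26} S.~Siebertz, \emph{Definable decompositions for graphs of bounded cliquewidth}, arXiv:2611.36387, 2026.
\bibitem{Walukiewicz02} I.~Walukiewicz, \emph{Monadic second-order logic on tree-like structures}, Theoret. Comput. Sci., 275 (2002).
\end{thebibliography}}

\end{document}
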